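\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wh}{\widehat}

\title[A higher order quasi-geostrophic type equation]{A short proof of global well-posedness and long-time asymptotics for a higher order quasi-geostrophic type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of De Anna and Fanelli on a higher order viscous quasi-geostrophic type equation in the plane. It rests on one identity: the convective term is the difference of two Euler non-linearities. Global well-posedness in $H^{3+s}$ then follows, for all $s\geq0$ at once, from one product estimate and one linear energy estimate. No compactness argument, dyadic decomposition or commutator estimate is needed. For $s>1$ the resulting bounds are polynomial in time, instead of doubly exponential.

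In the second part we show that the $H^3$ distance between the solution and the linear flow with the same data is $O(t^{-3/4})$. This improves the earlier rate, under weaker hypotheses.
\end{abstract}

\maketitle

\noindent{\small\textbf{Mathematics Subject Classification:} 35Q35 (primary); 35K25, 35B65, 35B40 (secondary).

\noindent\textbf{Keywords:} quasi-geostrophic equation; global well-posedness; energy equality; propagation of regularity; large time asymptotics.}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t(\Id-\Delta+\Delta^2)r+\nabla^\perp(\Id-\Delta)r\cdot\nabla\Delta^2r+\mu\,\Delta^2(\Id-\Delta)r=f\\
r_{|t=0}=r_0
\end{cases}
\end{equation}
for a real function $r$ on $\R_+\times\R^2$. Here $\mu>0$ is a constant and $\nabla^\perp=(-\partial_2,\partial_1)$. The main results of De Anna and Fanelli \cite{DF} state that \eqref{eq:main} is globally well-posed in $H^{3+s}(\R^2)$ for every $s\geq0$, and that its solutions approach those of the linearized equation for large times. We give elementary proofs of these results.

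\subsection{Origin of the model}

Fanelli \cite{F} obtained \eqref{eq:main} from the rotating Navier--Stokes--Korteweg system, in a regime of weak compressibility, fast rotation and strong surface tension. The unknown $r$ is the limit of the rescaled density fluctuations. If capillarity disappears in the limit, one finds instead the usual viscous quasi-geostrophic equation, whose convective term is $\nabla^\perp r\cdot\nabla\Delta r$; see \cite{BD,JLW}.

\subsection{Related works, and content of the paper}

The only study of the Cauchy problem \eqref{eq:main} that we know is \cite{DF}; we use the numbering of its arXiv version. There, weak solutions are built by spectral truncation and compactness, and the convective term is treated as a second kind of force, lying in $L^{4/3}_T(H^{-3/2})$. Regularity is propagated by three separate arguments, for $s=1$, $s>1$ and $0<s<1$. The last two use paraproducts and commutator estimates. The long-time analysis combines $L^\infty$ decay of the linear flow with three applications of Schonbek's Fourier splitting \cite{S}.

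The obstacle singled out in \cite{DF} is that the transported quantity $\Delta^2r$ is not the curl of the transporting field. Our observation is that, with $\psi:=(\Id-\Delta)r$,
\begin{equation}\label{eq:key}
\nabla^\perp\psi\cdot\nabla\Delta^2r\;=\;\nabla^\perp r\cdot\nabla\Delta r\;-\;\nabla^\perp\psi\cdot\nabla\Delta\psi .
\end{equation}
In each term on the right, a divergence-free field $u$ transports its own curl. Such a term is the curl of $\Div(u\otimes u)$, so two derivatives fall outside the product. It follows that the convective term lies in the same space as the force, at every level of regularity. Existence, uniqueness, time continuity, energy equalities and propagation of regularity all come from this fact and from the linear equation.

The other ideas we use are not new. The two cancellations of the convective term, and the associated energy equalities, were found in \cite{DF}. The role of $L^4$ in two-dimensional flows goes back to Ladyzhenskaya \cite{L} and Lions and Prodi \cite{LP}. The fixed point is that of Fujita and Kato \cite{FK}, in the form given in \cite[Chapter 5]{BCD}. The interpolation which gives polynomial bounds is in the spirit of the ladder estimates of \cite{DG}.

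For the Navier--Stokes equations, comparison with the linear flow is the subject of Wiegner's theorem \cite{W}. We follow the scheme used for those equations by Brandolese, Pageard and Perusato \cite{BPP}: a time-weighted enstrophy estimate, then Duhamel's formula cut at $t/2$. Our two conditions on the force are the analogues of theirs. The rate $t^{-3/4}$ comes from a further cancellation, between the two terms on the right of \eqref{eq:key}.

No result of \cite{DF} is used in the proofs.

\subsection{Organization of the paper}

Section \ref{s:results} contains the well-posedness statements. The bilinear estimate and the energy estimate are proved in Section \ref{s:structure}. We deduce existence and uniqueness in Section \ref{s:weak}, and the bounds on higher norms in Section \ref{s:higher}. The long-time result is stated and proved in Section \ref{s:long}. Appendix \ref{app} records the classical inequalities we need.

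\section{Well-posedness results}\label{s:results}

Set $A:=\Id-\Delta+\Delta^2$ and $B:=\Id-\Delta$. Their symbols $a=1+|\xi|^2+|\xi|^4$ and $b=1+|\xi|^2$ satisfy
\begin{equation}\label{eq:ab}
\tfrac34\,b^2\leq a\leq b^2 .
\end{equation}
We use the unitary Fourier transform, and write $\|v\|_\sigma:=\|b^{\sigma/2}\wh v\|_{L^2}$ for the norm of $H^\sigma=H^\sigma(\R^2)$. The bracket $\lan\cdot,\cdot\ran$ is the duality between $H^{-\sigma}$ and $H^\sigma$. The energy spaces are
\[
E^s_T:=\mathcal C\bigl([0,T];H^{3+s}\bigr)\cap L^2\bigl(0,T;H^{4+s}\bigr).
\]
The notion of solution is that of \cite{DF}.

\begin{defin}\label{d:weak}
Let $r_0\in H^3$ and $f\in L^2(0,T;H^{-2})$. A \emph{weak solution} of \eqref{eq:main} on $[0,T[$ is a function $r\in L^\infty(0,T;H^3)\cap L^2(0,T;H^4)$ such that, for all $\phi\in\mathcal C^\infty_0([0,T[\,\times\R^2)$,
\[
\int_0^T\!\!\int_{\R^2}\Bigl(-Ar\,\partial_t\phi-\Delta^2r\;\nabla^\perp Br\cdot\nabla\phi+\mu\,\Delta Br\,\Delta\phi\Bigr)dx\,dt=\int_0^T\lan f,\phi\ran\,dt+\lan Ar_0,\phi(0)\ran .
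\]
It is \emph{global} if this holds for every $T>0$.
\end{defin}

The first statement is Theorem 2.3 of \cite{DF}.

\begin{thm}\label{t:weak}
Let $r_0\in H^3$ and $f\in L^2_{\rm loc}(\R_+;H^{-2})$. Then \eqref{eq:main} has exactly one global weak solution. It belongs to $E^0_T$ for all $T>0$, and for all $t\geq0$
\begin{equation}\label{eq:energy1}
\frac12\lan Ar(t),Br(t)\ran+\mu\int_0^t\|\Delta Br\|_0^2\,d\tau=\frac12\lan Ar_0,Br_0\ran+\int_0^t\lan f,Br\ran\,d\tau .
\end{equation}
\end{thm}

In expanded form, the quantities in \eqref{eq:energy1} are
\begin{align*}
\lan Ar,Br\ran&=\|r\|_0^2+2\|\nabla r\|_0^2+2\|\Delta r\|_0^2+\|\nabla\Delta r\|_0^2,\\
\|\Delta Br\|_0^2&=\|\Delta r\|_0^2+2\|\nabla\Delta r\|_0^2+\|\Delta^2r\|_0^2 .
\end{align*}

We turn to smoother data. The dissipation degenerates at $\xi=0$, so on an interval $[0,T]$ it is convenient to use a reduced viscosity $\nu$. For $0\leq t\leq T$ we set
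\begin{gather*}
\nu:=\frac{\mu}{1+\mu T},\qquad M_s:=\|r_0\|_{3+s}^2+\frac1\nu\int_0^T\|f\|_{s-2}^2\,d\tau,\qquad R:=\frac{M_0}{\nu^2},\\
X_s[w](t):=\sup_{[0,t]}\|w\|_{3+s}^2+\mu\int_0^t\|\Delta w\|_{2+s}^2\,d\tau .
\end{gather*}

\begin{thm}\label{t:higher}
Let $s>0$, $r_0\in H^{3+s}$ and $f\in L^2_{\rm loc}(\R_+;H^{s-2})$. For every $T>0$, the solution given by Theorem \ref{t:weak} belongs to $E^s_T$, and
\begin{equation}\label{eq:higher}
X_s[r](T)\leq
\begin{cases}
C\,M_s\exp(CR^2)&\text{if }\ 0<s<1,\\
C\,M_1&\text{if }\ s=1,\\
C\,M_s\,(1+R^{2s})&\text{if }\ s>1,
\end{cases}
\end{equation}
where $C$ depends only on $s$.
\end{thm}

\begin{rem}\label{r:compare}
Let us deduce Theorem 2.4 of \cite{DF}. Put $N_s(t):=\|r_0\|_{3+s}^2+\mu^{-1}\int_0^t\|f\|_{s-2}^2\,d\tau$. As in that paper, let $F(t)$ be $e^{2\mu t}N_0(t)^2$ if $0<s<1$, $\mu^2t$ if $s=1$, and $e^{\mu t}N_0(t)$ if $s>1$. For $T=t$ we have
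\[
M_s\leq(1+\mu t)N_s(t),\qquad R\leq\mu^{-2}(1+\mu t)^3N_0(t)\leq6\mu^{-2}e^{\mu t}N_0(t),\qquad 1+R^{2s}\leq Ce^R .
\]
Hence \eqref{eq:higher} gives, with $C_1$ and $C_2$ depending only on $s$ and $\mu$,
\begin{equation}\label{eq:DF}
\|r(t)\|_{3+s}^2+\int_0^t\|\nabla\Delta^2r\|_{s-1}^2\,d\tau\leq C_1\,(1+\mu t)\,N_s(t)\,\exp\Bigl(\frac{C_2}{\mu}F(t)\Bigr).
\end{equation}
This differs from the inequality printed in \cite{DF} in two places.

First, the norm under the integral is printed there with index $s$. This is a misprint: that integral can be infinite (Remark \ref{r:radial}), and $s-1$ is the index that matches Propositions 5.3 and 5.6 of \cite{DF}.

Second, the factor $1+\mu t$ is absent there. For $s=1$ it is absorbed by the exponential. For $s\neq1$ it is also absorbed if $C_1$ may depend on the data, because $N_0$ is non-decreasing and is eventually positive unless the data vanish. If $s\neq1$ and the constants are independent of the data, the factor is necessary (Remark \ref{r:radial} again). The corresponding factor in \cite[Remark 5.4]{DF} is $e^{\mu t}$.
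\end{rem}

In Sections \ref{s:structure} to \ref{s:higher}, constants called $C$ depend only on $s$.

\section{Mathematical structure of the equation}\label{s:structure}

We establish here the two estimates on which the well-posedness theory rests. The first concerns the convective term, and the second the linear part of the equation.

\subsection{The bilinear term}

Motivated by \eqref{eq:key}, we define
\begin{equation}\label{eq:Q}
Q(u,v):=\sum_{j=1}^2\partial_j\Div\bigl(\partial_jv\;\nabla^\perp u-\partial_jBv\;\nabla^\perp Bu\bigr).
\end{equation}

\begin{lemma}\label{l:Q}
The operator $Q$ has the following properties.
\begin{itemize}
\item[(a)] For $s\geq0$ and $u,v\in H^{7/2+s}$,
\[
\|Q(u,v)\|_{s-2}\leq C\bigl(\|u\|_{7/2}\|v\|_{7/2+s}+\|u\|_{7/2+s}\|v\|_{7/2}\bigr).
\]
\item[(b)] If $r\in H^4$, then $Q(r,r)=\Div(\Delta^2r\,\nabla^\perp Br)$.
\item[(c)] If $r\in H^4$, then $\lan Q(r,r),Br\ran=0$. If $r\in H^5$, then $\lan Q(r,r),Ar\ran=0$.
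\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{eq:Q} two derivatives act on a product, and each factor carries at most three derivatives. So (a) follows from the product estimate \eqref{eq:product}.

By (a), $Q$ is continuous from $H^4\times H^4$ to $H^{-2}$ and from $H^5\times H^5$ to $H^{-1}$. The map $r\mapsto\Delta^2r\,\nabla^\perp Br$ is continuous from $H^4$ to $L^1$. It is therefore enough to prove (b) and (c) for $r$ in the Schwartz class.

Write $\{u,v\}:=\nabla^\perp u\cdot\nabla v=\Div(v\nabla^\perp u)$ and $\psi:=Br=r-\Delta r$. Since $\{u,u\}=0$ and $\Delta^2r=\Delta r-\Delta\psi$,
\[
\{\psi,\Delta^2r\}=\{\psi,\Delta r\}-\{\psi,\Delta\psi\}=\{r,\Delta r\}-\{\psi,\Delta\psi\}.
\]
This is \eqref{eq:key}. By the Leibniz rule,
\[
\{u,\Delta u\}=\sum_j\partial_j\{u,\partial_ju\}=\sum_j\partial_j\Div(\partial_ju\,\nabla^\perp u).
\]
Taking $u=r$ and $u=\psi$ gives (b). Finally, let $q:=\Delta^2r$. Both $\{\psi,q\}\psi=\frac12\{\psi^2,q\}$ and $\{\psi,q\}q=\frac12\{\psi,q^2\}$ are divergences, so their integrals vanish. As $Ar=\psi+q$, this proves (c).
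\end{proof}

\subsection{Basic energy estimates}

Fix $T>0$ and $s\geq0$. We have $b^2\leq|\xi|^4+2b$, $\nu\leq\mu$ and $\nu T\leq1$. We also have $\|w\|_{7/2+s}^2\leq\|w\|_{3+s}\|w\|_{4+s}$. Hence, for $t\leq T$,
\begin{equation}\label{eq:embed}
\nu\int_0^t\|w\|_{4+s}^2\,d\tau\leq2X_s[w](t),\qquad\nu\int_0^t\|w\|_{7/2+s}^4\,d\tau\leq2X_s[w](t)^2 .
\end{equation}

Consider the linear problem
\begin{equation}\label{eq:lin}
\partial_tAw+\mu\,\Delta^2Bw=g,\qquad w_{|t=0}=w_0 .
\end{equation}
Its weak solutions are defined as in Definition \ref{d:weak}, without the convective term. We test it against $P_sw$, where $P_s:=A^sB^{1-s}$. The symbol of $P_s$ is comparable to $b^{1+s}$, by \eqref{eq:ab}. Moreover $P_0=B$ and $P_1=A$ are the two multipliers in Lemma \ref{l:Q}(c).

\begin{prop}\label{p:lin}
Let $w_0\in H^{3+s}$ and $g\in L^2(0,T;H^{s-2})$.
\begin{itemize}
\item[(a)] Problem \eqref{eq:lin} has a unique weak solution $w=:S(w_0,g)$. It belongs to $E^s_T$ and is given by
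\begin{equation}\label{eq:duhamel}
\wh w(t)=e^{-\mu th}\,\wh w_0+\frac1a\int_0^te^{-\mu(t-\tau)h}\,\wh g(\tau)\,d\tau,\qquad h:=\frac{|\xi|^4b}{a}.
\end{equation}
For all $t\in[0,T]$ it satisfies
\begin{equation}\label{eq:identity}
\frac12\lan Aw(t),P_sw(t)\ran+\mu\int_0^t\lan\Delta^2Bw,P_sw\ran\,d\tau=\frac12\lan Aw_0,P_sw_0\ran+\int_0^t\lan g,P_sw\ran\,d\tau .
\end{equation}
\item[(b)] Suppose that, for some $f\in L^2(0,T;H^{s-2})$ and some non-negative $\beta\in L^4(0,T)$,
\[
\lan g-f,P_sw\ran\leq\beta\,\|w\|_{7/2+s}\|w\|_{4+s}\qquad\text{a.e. in }[0,T].
\]
Set $M:=\|w_0\|_{3+s}^2+\nu^{-1}\int_0^T\|f\|_{s-2}^2\,d\tau$. Then, for all $t\in[0,T]$,
\begin{align}
X_s[w](t)&\leq CM+C\nu^{-3}\int_0^t\beta^4\|w\|_{3+s}^2\,d\tau,\label{eq:est}\\
X_s[w](t)&\leq CM\exp\Bigl(C\nu^{-3}\int_0^t\beta^4\,d\tau\Bigr).\label{eq:gronwall}
\end{align}
\end{itemize}
\end{prop}

The choice $f=g$, $\beta=0$ is always allowed in (b), and gives $X_s[w](T)\leq CM$.

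\begin{proof}
We first prove (b) for any $w\in E^s_T$ which satisfies \eqref{eq:identity}. Write $X=X_s[w](t)$. We use \eqref{eq:identity} at all times up to $t$, then H\"older's inequality and \eqref{eq:embed}:
\begin{align*}
X&\leq C\|w_0\|_{3+s}^2+C\int_0^t\Bigl(\|f\|_{s-2}\|w\|_{4+s}+\beta\,\|w\|_{3+s}^{1/2}\|w\|_{4+s}^{3/2}\Bigr)d\tau\\
&\leq CM+CM^{1/2}X^{1/2}+C\Bigl(\nu^{-3}\int_0^t\beta^4\|w\|_{3+s}^2\,d\tau\Bigr)^{1/4}X^{3/4}.
\end{align*}
Young's inequality gives \eqref{eq:est}, and Gronwall's lemma then gives \eqref{eq:gronwall}.

Now we prove (a). If $\wh w_0$ and $\wh g$ vanish for $|\xi|>n$, formula \eqref{eq:duhamel} defines a solution which is absolutely continuous in time with values in every $H^\sigma$. Pairing the equation with $P_sw$ gives \eqref{eq:identity}. For general data, truncate to $|\xi|\leq n$. By (b) with $f=g$ and $\beta=0$, applied to differences, the corresponding solutions form a Cauchy sequence in $E^s_T$. The weak formulation, \eqref{eq:duhamel} and \eqref{eq:identity} pass to the limit.

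For uniqueness, let $w$ be a weak solution with zero data, extended by $0$ to $t<0$. Then $\partial_t(e^{\mu th}\wh w)=0$ in the sense of distributions on $]-\infty,T[\,\times\R^2$, so $w=0$.
\end{proof}

We return to \eqref{eq:main}. Let $r\in L^\infty(0,T;H^3)\cap L^2(0,T;H^4)$. By interpolation $r\in L^4(0,T;H^{7/2})$, so $Q(r,r)\in L^2(0,T;H^{-2})$ by Lemma \ref{l:Q}(a). In view of Lemma \ref{l:Q}(b) and Proposition \ref{p:lin}(a), \emph{$r$ is a weak solution of \eqref{eq:main} if and only if}
\begin{equation}\label{eq:fixed}
r=S\bigl(r_0,\,f-Q(r,r)\bigr).
\end{equation}

\begin{coroll}\label{c:apriori}
Every weak solution $r$ of \eqref{eq:main} on $[0,T[$ belongs to $E^0_T$, satisfies \eqref{eq:energy1}, and obeys
\begin{equation}\label{eq:X0}
X_0[r](T)\leq CM_0 .
\end{equation}
If moreover $r\in E^s_T$ and $f\in L^2(0,T;H^{s-2})$ for some $s\geq0$, then
\begin{align}
X_s[r](T)&\leq CM_s+C\nu^{-3}\int_0^T\|r\|_{7/2}^4\|r\|_{3+s}^2\,d\tau,\label{eq:Xs}\\
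X_s[r](T)&\leq CM_s\exp(CR^2).\label{eq:Xs-exp}
\end{align}
\end{coroll}

\begin{proof}
Apply Proposition \ref{p:lin} with $g=f-Q(r,r)$. At the level $s=0$, Lemma \ref{l:Q}(c) turns \eqref{eq:identity} into \eqref{eq:energy1}, and allows us to take $\beta=0$. This gives \eqref{eq:X0}. By \eqref{eq:embed}, it follows that
\[
\nu^{-3}\int_0^T\|r\|_{7/2}^4\,d\tau\leq CR^2 .
\]
If $r\in E^s_T$, then \eqref{eq:embed} and Lemma \ref{l:Q}(a) show that $Q(r,r)\in L^2(0,T;H^{s-2})$, and that
\[
|\lan Q(r,r),P_sr\ran|\leq C\|r\|_{7/2}\|r\|_{7/2+s}\|r\|_{4+s}.
\]
So \eqref{eq:est} and \eqref{eq:gronwall} hold with $\beta=C\|r\|_{7/2}$. They give \eqref{eq:Xs} and \eqref{eq:Xs-exp}.
\end{proof}

\section{Weak solutions theory}\label{s:weak}

In this section we prove Theorem \ref{t:weak}. Time continuity and the energy equality are contained in Corollary \ref{c:apriori}, so only uniqueness and existence remain.

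\subsection{Stability estimates and uniqueness}

Uniqueness is a special case of the following estimate; compare \cite[Theorem 4.8]{DF}.

\begin{prop}\label{p:stab}
Let $r$ and $\tilde r$ be weak solutions on $[0,T[$ with data $(r_0,f)$ and $(\tilde r_0,\tilde f)$. Then
\[
X_0[\tilde r-r](T)\leq C\Bigl(\|\tilde r_0-r_0\|_3^2+\frac1\nu\int_0^T\|\tilde f-f\|_{-2}^2\,d\tau\Bigr)\exp(CR^2),
\]
where $R$ is computed from $(r_0,f)$.
\end{prop}

\begin{proof}
The difference $\delta:=\tilde r-r$ solves \eqref{eq:lin} with
\[
g=\tilde f-f-Q(\delta,\delta)-Q(r,\delta)-Q(\delta,r).
\]
We have $\lan Q(\delta,\delta),B\delta\ran=0$. By Lemma \ref{l:Q}(a), estimate \eqref{eq:gronwall} therefore applies with $s=0$, force $\tilde f-f$ and $\beta=C\|r\|_{7/2}$. The integral of $\beta^4$ was bounded in the previous proof.
\end{proof}

\subsection{Global in time existence}

The construction is the same at all levels of regularity.

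\begin{prop}\label{p:exist}
Let $s\geq0$, $r_0\in H^{3+s}$ and $f\in L^2_{\rm loc}(\R_+;H^{s-2})$. Then \eqref{eq:main} has a global weak solution which belongs to $E^s_T$ for every $T>0$.
\end{prop}

\begin{proof}
Let $Z_T:=L^4(0,T;H^{7/2+s})$. By Lemma \ref{l:Q}(a), $Q$ is bounded from $Z_T\times Z_T$ to $L^2(0,T;H^{s-2})$, uniformly in $T$. By Proposition \ref{p:lin} and \eqref{eq:embed}, there is then $\kappa=\kappa(s,\mu)>0$ such that, for all $T\leq1$,
\[
\|S(0,Q(u,v))\|_{Z_T}\leq\kappa\,\|u\|_{Z_T}\|v\|_{Z_T}.
\]
Since $S(r_0,f)\in Z_1$, we can choose $T\in\,]0,1]$ with $\|S(r_0,f)\|_{Z_T}\leq1/(8\kappa)$. The map
\[
v\longmapsto S(r_0,f)-S(0,Q(v,v))
\]
sends the closed ball of $Z_T$ with centre $0$ and radius $1/(4\kappa)$ into itself, with Lipschitz constant at most $1/2$. Its fixed point satisfies \eqref{eq:fixed}. So it belongs to $E^s_T$ and is a weak solution.

Let $T^*$ be the supremum of the times $T$ for which there is a solution in $E^s_T$. By Proposition \ref{p:stab}, these solutions are restrictions of a single function $r$. Suppose that $T^*<\infty$. The right-hand side of \eqref{eq:Xs-exp} stays bounded as $T\uparrow T^*$, so $r\in Z_{T^*}$ by \eqref{eq:embed}. Hence $Q(r,r)\in L^2(0,T^*;H^{s-2})$, and \eqref{eq:fixed} shows that $r\in E^s_{T^*}$. We can now repeat the local construction, starting from $r(T^*)\in H^{3+s}$. By \eqref{eq:duhamel}, the two pieces together solve \eqref{eq:fixed} on a longer interval. This is a contradiction.
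\end{proof}

The case $s=0$ completes the proof of Theorem \ref{t:weak}.

\section{Propagation of higher regularities}\label{s:higher}

We now prove Theorem \ref{t:higher}. By Propositions \ref{p:stab} and \ref{p:exist}, the weak solution belongs to $E^s_T$ for every $T$. For $0<s<1$, the bound \eqref{eq:higher} is \eqref{eq:Xs-exp}. It remains to improve that bound when $s\geq1$. We write $X_s$ for $X_s[r](T)$.

\subsection{The $H^4$ level}

Let $s=1$, so that $P_s=A$. For almost every time we have $r\in H^5$, hence $\lan Q(r,r),Ar\ran=0$. We may thus take $\beta=0$ in \eqref{eq:est}, and we get
\begin{equation}\label{eq:X1}
X_1\leq CM_1 .
\end{equation}
In addition, \eqref{eq:identity} becomes the second energy equality of \cite[Theorem 5.1]{DF}:
\begin{equation}\label{eq:energy2}
\frac12\|Ar(t)\|_0^2+\mu\int_0^t\lan\Delta^2Br,Ar\ran\,d\tau=\frac12\|Ar_0\|_0^2+\int_0^t\lan f,Ar\ran\,d\tau .
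\end{equation}

\subsection{Higher order estimates}

Let $s>1$. In \eqref{eq:Xs} we use interpolation in place of Gronwall's lemma. We have
\[
\|r\|_{7/2}^4\leq\|r\|_3^2\|r\|_4^2\leq X_0X_1,\qquad\|r\|_{3+s}\leq\|r\|_4^{1/s}\|r\|_{4+s}^{1-1/s},\qquad M_1\leq M_0^{1-1/s}M_s^{1/s}.
\]
The last of these is H\"older's inequality, since $M_\sigma$ is the integral of $b^\sigma$ against a positive measure that does not depend on $\sigma$. By H\"older's inequality in time, \eqref{eq:embed}, \eqref{eq:X0} and \eqref{eq:X1},
\[
\int_0^T\|r\|_{7/2}^4\|r\|_{3+s}^2\,d\tau\leq\frac2\nu\,X_0^{1+1/s}X_1X_s^{1-1/s}\leq\frac C\nu\,M_0^2M_s^{1/s}X_s^{1-1/s}.
\]
So \eqref{eq:Xs} yields $X_s\leq CM_s+C(R^{2s}M_s)^{1/s}X_s^{1-1/s}$. As $X_s$ is finite, Young's inequality gives $X_s\leq CM_s(1+R^{2s})$. Theorem \ref{t:higher} is proved.

\begin{rem}\label{r:radial}
We justify the two negative claims of Remark \ref{r:compare}. The convective term vanishes on radial functions, so for radial data the solution is $r=S(r_0,f)$.

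If $f=0$, then
\[
\int_0^t\|\nabla\Delta^2r\|_s^2\,d\tau=\int_{\R^2}|\xi|^{10}\,b^s\,\frac{1-e^{-2\mu th}}{2\mu h}\,|\wh r_0|^2\,d\xi .
\]
Since $h\sim|\xi|^2$ at infinity, this is infinite for $t>0$ and every radial $r_0\in H^{3+s}\setminus H^{4+s}$.

Next, fix $t>0$. Let $\varphi$ be radial, with $\|\varphi\|_0=1$ and spectrum in $\{|\xi|\leq1,\ \mu th\leq1\}$. Take $r_0=0$ and $f\equiv\varepsilon\varphi$. Then $\|r(t)\|_0\geq\varepsilon t/(3e)$, while $N_s(t)\leq2^s\varepsilon^2t/\mu$. If $s\neq1$, then $F(t)\to0$ as $\varepsilon\to0$. So the factor in front of $N_s(t)$ in \eqref{eq:DF} must grow at least linearly in $t$.
\end{rem}

\section{Long-time dynamics}\label{s:long}

In this last section we compare $r$ with the solution $w:=S(r_0,f)$ of the linear problem with the same data.

\begin{thm}\label{t:long}
Suppose that, for some $L>0$,
\[
\|r_0\|_4+\int_0^\infty\|f(t)\|_{-1}\,dt+\Bigl(\int_0^\infty(1+t)\|f(t)\|_{-1}^2\,dt\Bigr)^{1/2}\leq L .
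\]
Then there is a constant $C$, depending only on $\mu$ and $L$, such that for all $t\geq0$
\[
\|r(t)-w(t)\|_3\leq C\,(1+t)^{-3/4}.
\]
\end{thm}

\begin{rem}
Theorem 6.3 of \cite{DF} assumes $r_0\in H^{4+s}$ and $\|f(t)\|_{H^s\cap L^1}\leq K(1+t)^{-1-\eta}$, with $s>0$ and $1/2<\eta<1$. It asserts the rate $(1+t)^{1/2-\eta}$. This follows from Theorem \ref{t:long} with $L=\|r_0\|_{4+s}+3K$.

The argument in \cite{DF} passes through a decay rate for $\|r(t)\|_3$ itself (Proposition 6.12 there). We avoid this step, because no such rate holds in terms of Sobolev norms of the data alone. Indeed, for $f=0$ and $r_0=\varphi$ as in Remark \ref{r:radial}, one has $\|r(t)\|_3\geq\|r_0\|_3/e$.
\end{rem}

From now on, constants may depend on $\mu$ and $L$.

\subsection{The linear problem}

By \eqref{eq:ab},
\begin{equation}\label{eq:symbols}
\frac{b^3}{a^2}\leq\frac2b,\qquad h\geq\frac{|\xi|^4}{b}\geq\frac12\min\bigl\{|\xi|^4,|\xi|^2\bigr\}.
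\end{equation}
Thus $e^{-\mu th}\leq e^{-\mu t|\xi|^4/2}+e^{-\mu t|\xi|^2/2}$. Rescaling $\xi$ in each term, we find
\begin{equation}\label{eq:kernel}
\bigl\|\,|\xi|^ke^{-\mu th/2}\bigr\|_{L^2}\leq C\,t^{-(k+1)/4}\qquad\text{for }\ t\geq1,\quad k=2,3 .
\end{equation}
This will control the early times in Duhamel's formula. For the recent times we use the next lemma.

\begin{lemma}\label{l:hilbert}
Let $g\in L^2(0,t;H^{-2})$ satisfy $|\wh g(\tau,\xi)|\leq|\xi|\,\gamma(\tau)$. Then
\[
\|S(0,g)(t)\|_3\leq C\,\|\gamma\|_{L^2(0,t)},
\]
where $C$ depends only on $\mu$.
\end{lemma}

\begin{proof}
Put $\rho=|\xi|^2$ and $\lambda=\rho^2/(1+\rho)$, so that $d\lambda/d\rho\geq\rho/(1+\rho)$. By \eqref{eq:symbols}, for $\theta>0$,
\[
\int_{\R^2}\frac{b^3|\xi|^2}{a^2}\,e^{-\mu\theta h}\,d\xi\leq2\pi\int_0^\infty\frac{\rho}{1+\rho}\,e^{-\mu\theta\lambda}\,d\rho\leq\frac{2\pi}{\mu\theta}.
\]
Expanding the square in \eqref{eq:duhamel} and integrating first in $\xi$, we obtain
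\[
\|S(0,g)(t)\|_3^2\leq\frac{2\pi}{\mu}\int_0^t\!\!\int_0^t\frac{\gamma(\tau)\,\gamma(\tau')}{(t-\tau)+(t-\tau')}\,d\tau\,d\tau'.
\]
Hilbert's inequality \eqref{eq:hilbert} concludes the proof.
\end{proof}

\subsection{The non-linear problem}

As before, let $\psi=Br$. The decay that we need comes directly from the two energy equalities.

\begin{lemma}\label{l:decay}
Under the hypothesis of Theorem \ref{t:long},
\[
\int_0^\infty\|\Delta\psi\|_0^2\,dt\leq C,\qquad\int_0^\infty(1+t)\|\Delta^2r\|_0^2\,dt\leq C,\qquad\|\nabla\psi(t)\|_0\leq C(1+t)^{-1/4}.
\]
\end{lemma}

\begin{proof}
Since $|\lan f,Br\ran|\leq\|f\|_{-1}\|r\|_3$, equality \eqref{eq:energy1} gives $X_0[r](t)\leq C+CX_0[r](t)^{1/2}$. So $X_0[r](t)\leq C$ for all $t$. This is the first bound, and it also shows that $\|\psi(t)\|_0\leq C$.

Set $Y:=\lan Ar,\Delta^2r\ran$. By \eqref{eq:ab}, $\frac34\|\Delta\psi\|_0^2\leq Y\leq\|\Delta\psi\|_0^2$. Subtract \eqref{eq:energy1} from \eqref{eq:energy2}. Since $A-B=\Delta^2$, we find that $Y$ is locally absolutely continuous, and that
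\[
Y'+2\mu\|\Delta^2r\|_1^2=2\lan f,\Delta^2r\ran\leq\mu\|\Delta^2r\|_1^2+\mu^{-1}\|f\|_{-1}^2 .
\]
Therefore
\[
\bigl((1+t)Y\bigr)'+\mu(1+t)\|\Delta^2r\|_1^2\leq\|\Delta\psi\|_0^2+\mu^{-1}(1+t)\|f\|_{-1}^2 .
\]
The right-hand side is integrable on $\R_+$. This proves the second bound, and also $\|\Delta\psi(t)\|_0\leq C(1+t)^{-1/2}$. The third bound follows from $\|\nabla\psi\|_0^2\leq\|\psi\|_0\|\Delta\psi\|_0$.
\end{proof}

We also need two pointwise bounds on the Fourier transform of the convective term. The first already appears in \cite[Section 6]{DF}.

\begin{lemma}\label{l:pointwise}
For $r\in H^4$,
\begin{align}
|\wh{Q(r,r)}(\xi)|&\leq|\xi|\,\|\nabla\psi\|_0\|\Delta^2r\|_0,\label{eq:pw1}\\
|\wh{Q(r,r)}(\xi)|&\leq C|\xi|^2\|\Delta\psi\|_0^2+C|\xi|^3\|\Delta\psi\|_0\|\nabla\psi\|_0 .\label{eq:pw2}
\end{align}
\end{lemma}

\begin{proof}
We use the inequality $|\wh{uv}|\leq\|u\|_0\|v\|_0$. With Lemma \ref{l:Q}(b), it gives \eqref{eq:pw1}. By \eqref{eq:Q}, $Q(r,r)$ is a linear combination of second derivatives of the functions $\partial_jr\,\partial_kr-\partial_j\psi\,\partial_k\psi$. Since $r-\psi=\Delta r$,
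\begin{align*}
\partial_jr\,\partial_kr-\partial_j\psi\,\partial_k\psi&=\partial_j\Delta r\;\partial_kr+\partial_j\psi\;\partial_k\Delta r\\
&=\partial_j(\Delta r\,\partial_kr)+\partial_k(\Delta r\,\partial_j\psi)-\Delta r\;\partial_j\partial_k(r+\psi).
\end{align*}
As $|\wh r|\leq|\wh\psi|$, this gives \eqref{eq:pw2}.
\end{proof}

\subsection{Completing the proof}

By \eqref{eq:fixed}, $r-w=S(0,g)$ with $g:=-Q(r,r)$. Let $\gamma:=\|\nabla\psi\|_0\|\Delta^2r\|_0$. Estimate \eqref{eq:pw1} and Lemma \ref{l:decay} show that
\[
|\wh g(\tau,\xi)|\leq|\xi|\,\gamma(\tau),\qquad\int_0^\infty(1+\tau)^{3/2}\gamma(\tau)^2\,d\tau\leq C .
\]
By Lemma \ref{l:hilbert}, $\|r(t)-w(t)\|_3\leq C$ for all $t$. We may thus assume that $t\geq1$.

Write $g=g_1+g_2$ on $[0,t]$, where $g_1$ vanishes for $\tau>t/2$ and $g_2$ vanishes for $\tau\leq t/2$. Lemma \ref{l:hilbert} gives
\[
\|S(0,g_2)(t)\|_3\leq C\|\gamma\|_{L^2(t/2,t)}\leq C\,t^{-3/4}.
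\]
By Lemma \ref{l:decay} and the Cauchy--Schwarz inequality, $\int_0^t\|\Delta\psi\|_0\|\nabla\psi\|_0\,d\tau\leq Ct^{1/4}$. Hence \eqref{eq:pw2} yields
\[
\int_0^{t/2}|\wh g(\tau,\xi)|\,d\tau\leq C\bigl(|\xi|^2+t^{1/4}|\xi|^3\bigr).
\]
We insert this in \eqref{eq:duhamel}, where now $t-\tau\geq t/2$. By \eqref{eq:symbols} and \eqref{eq:kernel},
\[
\|S(0,g_1)(t)\|_3\leq C\,\bigl\|\bigl(|\xi|^2+t^{1/4}|\xi|^3\bigr)e^{-\mu th/2}\bigr\|_{L^2}\leq C\,t^{-3/4}.
\]
Adding the two contributions proves Theorem \ref{t:long}.

\appendix

\section{Classical inequalities}\label{app}

The interpolation inequalities between the norms $\|\cdot\|_\sigma$ used above are instances of H\"older's inequality in the variable $\xi$. We quote two further results. The first is the Sobolev embedding in the plane \cite[Theorem 1.66]{BCD}:
\begin{equation}\label{eq:sobolev}
\|u\|_{L^4(\R^2)}\leq C\|u\|_{1/2}.
\end{equation}
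The second is Hilbert's inequality \cite[Theorem 316]{HLP}: for non-negative $\gamma\in L^2(\R_+)$,
\begin{equation}\label{eq:hilbert}
\int_0^\infty\!\!\int_0^\infty\frac{\gamma(x)\,\gamma(y)}{x+y}\,dx\,dy\leq\pi\int_0^\infty\gamma(x)^2\,dx .
\end{equation}
The following product estimate is standard, and we recall its proof.

\begin{lemma}
For $s\geq0$ and $u,v\in H^{s+1/2}(\R^2)$,
\begin{equation}\label{eq:product}
\|uv\|_s\leq C_s\bigl(\|u\|_{1/2}\|v\|_{s+1/2}+\|u\|_{s+1/2}\|v\|_{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\wh u$ and $\wh v$ by their moduli leaves the right-hand side unchanged and does not decrease the left-hand side. So we may assume that $\wh u,\wh v\geq0$. Since $b(\xi)^{s/2}\leq2^s\bigl(b(\zeta)^{s/2}+b(\xi-\zeta)^{s/2}\bigr)$, Plancherel's theorem gives
\[
\|uv\|_s\leq2^s\bigl(\|u\,B^{s/2}v\|_0+\|v\,B^{s/2}u\|_0\bigr).
\]
By H\"older's inequality, each term is at most the product of the $L^4$ norms of its two factors. We conclude by \eqref{eq:sobolev}.
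\end{proof}

\end{document}
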